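\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\lam{\overline\lambda}
\def\A{\mathcal A}
\def\LL{\mathcal L}
\newcommand{\nplap}{\Delta^N_p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Faber--Krahn inequality below $p=2$]{On the Faber--Krahn inequality\\ for the normalized $p$-Laplacian below $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $n\ge2$, the Faber--Krahn inequality for the normalized $p$-Laplacian, so far known for $p\ge2$, also holds in an interval $p_n<p<2$. It holds there for all bounded open sets, with a remainder which is quadratic in the Fraenkel asymmetry. We also determine the exponent at which balls cease to be local minimizers in the $L^1$ topology: they are strict local minimizers if $\frac{2n}{n+1}<p<2$, and they are not local minimizers if $p<\frac{2n}{n+1}$.
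\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\Omega$ be a bounded open subset of $\R^n$, $n\ge2$, and let $p\in(1,+\infty)$. We study how the first eigenvalue of the problem
\begin{equation}\label{f:pb}
\begin{cases}-\nplap u=\lambda u&\text{in }\Omega\\ u=0&\text{on }\partial\Omega\end{cases}
\end{equation}
depends on $\Omega$. Here
\[
\nplap u:=\frac1p|\nabla u|^{2-p}\Delta_pu=\frac1p\Delta u+\frac{p-2}p\,\frac{\langle\nabla^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}
\]
is the normalized $p$-Laplacian, the operator of tug-of-war with noise \cite{PS}. It is not in divergence form, and \eqref{f:pb} is meant in the viscosity sense. The first eigenvalue was defined by Birindelli and Demengel \cite{BD}, on the model of \cite{BNV}, as
\[
\lam_p(\Omega):=\sup\big\{\lambda\ :\ \nplap u+\lambda u\le0\text{ in }\Omega\text{ for some }u>0\big\}.
\]

Crasta, Fragal\`a and Kawohl \cite{CFK} bounded $|\Omega|^{2/n}\lam_p(\Omega)$ from below by a non-optimal constant, and conjectured that this product is minimized by balls. Crasta and Fragal\`a \cite{CF} recently proved the conjecture for $p\ge2$. They write the equation as $-\Delta_pu=p\lambda u|\nabla u|^{p-2}$ and estimate the right hand side on level sets by interpolation. For $p<2$ the gradient appears with a negative power, and this estimate is not available. To our knowledge, the inequality has not been proved for any $p<2$ in any dimension $n\geq 2$.

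We show that it does continue below $p=2$. Let $B$ be the unit ball, and let $\A(\Omega)$ be the Fraenkel asymmetry, that is, the minimum of $|\Omega\triangle B'|/|\Omega|$ over the balls $B'$ with $|B'|=|\Omega|$.

\begin{theorem}\label{t:global}
For every $n\ge2$ there exist $p_n<2$ and $c>0$ such that, for every $p\in(p_n,2)$ and every bounded open set $\Omega\subset\R^n$,
\begin{equation}\label{f:FK}
|\Omega|^{2/n}\,\lam_p(\Omega)\ \ge\ |B|^{2/n}\,\lam_p(B)\,\big(1+c\,\A(\Omega)^2\big).
\end{equation}
\end{theorem}

No regularity or topological assumption is made on $\Omega$. The power $2$ is the one which is optimal for the Laplacian \cite{BDV}. Together with \cite{CF} and Lemma \ref{l:inner} below, Theorem \ref{t:global} gives:

\begin{corollary}
For every $p\in(p_n,+\infty)$, balls minimize $\lam_p$ among bounded open subsets of $\R^n$ of given measure.
\end{corollary}

Theorem \ref{t:global} is deduced from a local result, for which we obtain the exact threshold in $p$.

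\begin{theorem}\label{t:local}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For every $p_0\in(\frac{2n}{n+1},2)$ there exist $\delta,c>0$ such that \eqref{f:FK} holds for every $p\in[p_0,2)$ and every bounded open set $\Omega$ with $\A(\Omega)\le\delta$.
\item[(ii)] If $1<p<\frac{2n}{n+1}$, there are smooth domains $\Omega$ of arbitrarily small asymmetry with $|\Omega|^{2/n}\lam_p(\Omega)<|B|^{2/n}\lam_p(B)$.
\end{itemize}
\end{theorem}

Statement (ii) is elementary, and is included to show that (i) is sharp. As observed in \cite{KKK}, on radial functions $\nplap$ is a multiple of the Laplacian in dimension
\[
N:=1+\frac{n-1}{p-1}.
\]
A hole of radius $\e$ at the centre of $B$ therefore raises the eigenvalue by $O(\e^{N-2})$, while it saves a volume of order $\e^n$. Now $N-2>n$ exactly when $p<\frac{2n}{n+1}$. The content of (i) is that, above this exponent, no small perturbation of the ball is favourable, however rough it may be.

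Our results do not settle the conjecture for all $p$. The exponent $p_n$ comes from a compactness argument and is not explicit. By (ii) we have $p_n\ge\frac{2n}{n+1}$. We expect that one can take $p_n=\frac{2n}{n+1}$, but we do not prove it, and the endpoint itself is not covered by Theorem \ref{t:local}.

The plan of combining a second variation at the ball with compactness goes back to \cite{Fug,CL,BDV}. In \cite{CL,BDV} one reduces to smooth competitors by solving a penalized minimum problem, whose regularity theory rests on an energy. No such energy exists here, and we proceed differently. We replace the square of the eigenfunction by the solution of an obstacle problem, which fills the holes of $\Omega$ at all scales and satisfies a two-sided differential inequality. The volume added in this way is estimated by a weak Harnack inequality with exponent one; this is where $p>\frac{2n}{n+1}$ is needed. We then test the equation with a weight adapted to the ball. Near the maximum point, where the equation cannot be linearized, we use instead a divergence identity of the kind introduced by Weinberger \cite{Wei} and Reilly \cite{Rei}.

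In Section \ref{sec:proofs} we collect some preliminary results, derive both theorems from Proposition \ref{p:key}, and then prove that proposition.

\section{Proofs}\label{sec:proofs}

Except in Lemma \ref{l:inner}, we assume $1<p\le2$. We set
\[
Lv=L_pv:=p\,\nplap v=\Tr\big(A(\nu)\nabla^2v\big),\qquad A(\nu):=I-(2-p)\,\nu\otimes\nu,\qquad \nu=\frac{\nabla v}{|\nabla v|}.
\]
The inequality $Lv\le f$ has the same meaning as in \cite{CFK}: if $\varphi\in C^2$ touches $v$ from below at $x$, then $\Tr(A(\nu)\nabla^2\varphi(x))\le f(x)$ for some unit vector $\nu$ with $\nabla\varphi(x)=|\nabla\varphi(x)|\nu$. The opposite inequality is defined symmetrically. A smooth domain is a bounded connected open set with $C^\infty$ boundary.

\begin{remark}\label{r:tools}
We shall use the following known facts.
\begin{itemize}
\item[(i)] The eigenvalues of $A(\nu)$ are $1$ and $p-1$. Hence the Harnack inequality, the weak Harnack inequality with a small exponent, and the local maximum principle are available \cite[Ch.~4]{CC}. Viscosity inequalities pass to half-relaxed limits, also when $p$ varies. The comparison principle and Perron's method apply to $-Lv+cv=f$, with $c>0$ and $f$ continuous, and to the corresponding obstacle problem \cite[\S\S3, 4, 9]{CIL}.

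\item[(ii)] In a smooth domain, $\lam_p(\Omega)$ has a positive eigenfunction $u\in C(\overline\Omega)$, and for $\lambda<\lam_p(\Omega)$ problem \eqref{f:pb} has no positive subsolution \cite{BD}. We always extend $u$ by zero, so that it is a subsolution in $\R^n$.

\item[(iii)] If $v$ is continuous and $|Lv|\le a$ in $B_{2r}$, then $v\in C^{1,\alpha}_{loc}\cap W^{2,2}_{loc}$ and
\[
r\|\nabla v\|_{L^\infty(B_r)}+r^{1+\alpha}[\nabla v]_{C^\alpha(B_r)}\le C\Big(\osc_{B_{2r}}v+ar^2\Big).
\]
For $Lv=f$ with $f$ bounded and continuous, these interior estimates are proved in \cite{APR,AR}. In general, solve $Lv_\delta=(v_\delta-v)/\delta$ with the boundary values of $v$. Comparison gives $|v_\delta-v|\le a\delta$, and one lets $\delta\to0$. The constants are locally uniform in $p$, which enters the proofs only through the ellipticity and Cordes constants and the $C^{1,\alpha}$ estimate for $p$-harmonic functions.

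\item[(iv)] If $v$ is bounded, lower semicontinuous and $Lv\le0$, then $\Delta_pv\le0$ weakly \cite{JLM}. If moreover $v\ge0$, then $v$ satisfies the weak Harnack inequality with every exponent $s>0$ such that $s(n-p)<n(p-1)$ \cite{Tru}. Some $s>1$ is admissible if and only if $p>\frac{2n}{n+1}$.
\end{itemize}
\end{remark}

\begin{lemma}[Inner approximation]\label{l:inner}
For every $p>1$, $\lam_p(\Omega)$ is the infimum of $\lam_p(\Omega')$ over the smooth domains $\Omega'\Subset\Omega$.
\end{lemma}

\begin{proof}
One inequality is monotonicity. For the other we may assume that $\Omega$ is connected, since supersolutions can be chosen independently in each component. Exhaust $\Omega$ by smooth domains $\Omega_k$ and normalize their eigenfunctions at a fixed point. By the Harnack inequality, a subsequence converges to a positive solution in $\Omega$ with $\lambda=\lim\lam_p(\Omega_k)$.
\end{proof}

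Recall that $v_j$ $\Gamma$-converges to $v$ if $\liminf v_j(x_j)\ge v(x)$ whenever $x_j\to x$, and for each $x$ there are $x_j\to x$ with $v_j(x_j)\to v(x)$. Every sequence has a $\Gamma$-convergent subsequence, and its $\Gamma$-limit is its lower half-relaxed limit.

\begin{lemma}[Limits of supersolutions]\label{l:limit}
Let $p_j\to p_*>1$. Let $v_j$ be continuous and uniformly bounded, with $L_{p_j}v_j\le a$, and let $v_j$ $\Gamma$-converge to $v$. Then $|\{v_j\ge t\}\cap\{v<t\}\cap\mathcal K|\to0$ for every $t$ and every compact set $\mathcal K$.
\end{lemma}

\begin{proof}
Let $\chi$ be a weak$^*$ limit of the characteristic functions of $\{v_j\ge t\}$. Let $v(x)<t$ and $\delta>0$. For $r$ small and $j$ large, $v_j\ge v(x)-\delta$ in $B_{2r}(x)$ and $\inf_{B_r(x)}v_j\le v(x)+\delta$. By the weak Harnack inequality, the mean of $\chi$ on $B_r(x)$ is at most $C\big((\delta+ar^2)/(t-v(x))\big)^{s_0}$ for some $s_0>0$. Hence $\chi=0$ a.e.\ in $\{v<t\}$.
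\end{proof}

\begin{lemma}[Weak Harnack inequality with exponent one]\label{l:harnack}
Let $p_j\to p_*\in(\frac{2n}{n+1},2]$. There is $C$ such that, for $j$ large, every continuous $v\ge0$ with $L_{p_j}v\le a$ in $B_{4nr}$, $a\ge0$, satisfies
\[
t\,|\{v\ge t\}\cap B_r|\le Cr^n\Big(\inf_{B_r}v+ar^2\Big)\qquad\forall t>0.
\]
\end{lemma}

\begin{proof}
Let $Q_l$ be the centred cube of side $l$. We claim that there are $t>1$ and $\delta>0$ such that, for $j$ large,
\begin{equation}\label{f:step}
v\ge0,\quad L_{p_j}v\le\delta\ \text{ in }Q_4,\quad\inf_{Q_3}v\le1\qquad\Longrightarrow\qquad|\{v>t\}\cap Q_1|\le1/t.
\end{equation}
By Remark \ref{r:tools} (iv) there are $s>1$ and $C_*$ such that $\int_{Q_1}v^s\le C_*$ for all bounded $v\ge0$ with $L_{p_*}v\le0$ in $Q_4$ and $\inf_{\overline Q_3}v\le1$. Fix $t>1$ with $C_*t^{-s}<1/t$. If \eqref{f:step} failed along a sequence with $j\to\infty$ and $\delta\to0$, we could truncate the counterexamples at height $2t$ and pass to a $\Gamma$-limit $v$. Lemma \ref{l:limit} would give $1/t\le|\{v\ge t\}\cap Q_1|\le C_*t^{-s}$, a contradiction.

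The hypotheses of \eqref{f:step} are stable under dyadic rescaling and division by $t$. So the Calder\'on--Zygmund argument of \cite[Lemma 4.6]{CC} gives $|\{v>t^k\}\cap Q_1|\le t^{-k}$ for all $k$, and the lemma follows by scaling.
\end{proof}

We now fix the notation for the ball. We write $x=r\omega$, with $\omega\in S:=\partial B$, and
\[
\beta:=N-n=\frac{(n-1)(2-p)}{p-1},\qquad \Lambda:=p\lam_p(B)=:(p-1)\kappa.
\]
Thus $\frac{2n}{n+1}<p\le2$ means $0\le\beta<2$. By \cite{KKK,CFK}, the eigenfunction of $B$ is a multiple $U$ of $r^{1-N/2}J_{N/2-1}(\sqrt\kappa\,r)$, with
\[
U''+\frac{N-1}rU'+\kappa U=0,\qquad U(0)=1,\qquad U(1)=0.
\]
We regard $U$ as a smooth radial function on $\R^n$, and set
\[
U_0:=U\chi_B,\qquad \gamma:=|U'(1)|,\qquad \Xi:=-U'/U.
\]
In $B$ we have $-U'\ge cr$ and $|U''-U'/r|\le Cr^2$. If the unit vector $\nu$ forms an angle $\vartheta$ with $\omega$, then
\begin{equation}\label{f:angle}
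\Tr\big(A(\nu)\nabla^2U\big)=-\Lambda U+(2-p)(U''-U'/r)\sin^2\vartheta.
\end{equation}

\begin{lemma}[Compactness]\label{l:compact}
Let $p_j\to p_*\in(1,2]$. Let $\Omega_j$ be smooth domains with $\limsup\lam_{p_j}(\Omega_j)\le\lam_{p_*}(B)$, and let $u_j$ be positive eigenfunctions with $\max u_j=1$. Up to a subsequence, the following holds.
\begin{itemize}
\item[(i)] If $|\Omega_j\setminus B|\to0$, then $\lam_{p_j}(\Omega_j)\to\lam_{p_*}(B)$ and $|B\setminus\Omega_j|\to0$. Moreover, $-u_j$ $\Gamma$-converges to $-U_0$, and $\sup_{\R^n}(u_j-U_0)\to0$.
\item[(ii)] If $p_*=2$ and $|\Omega_j|\le|B|$, then $|\Omega_j\setminus B|\to0$ after translations.
\end{itemize}
\end{lemma}

\begin{proof}
Let $-\bar u$ be a $\Gamma$-limit of $-u_j$, and let $\Lambda'=\lim p_j\lam_{p_j}(\Omega_j)\le\Lambda$. Then $L\bar u+\Lambda'\bar u\ge0$ in $\R^n$, with $p=p_*$. By Lemma \ref{l:limit},
\begin{equation}\label{f:fill}
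|(\{\bar u>0\}\cap\mathcal K)\setminus\Omega_j|\to0\qquad\text{for every compact set }\mathcal K.
\end{equation}

(i) By the local maximum principle, $u_j\to0$ uniformly outside any neighbourhood of $\overline B$. So $\max\bar u=1$, and comparison with paraboloids gives $\bar u\le C(1-r^2)_+$. Let $t\ge1$ be minimal such that $v:=tU-\bar u\ge0$ in $B$. If $\nu$ is parallel to $t\nabla U-\xi$, then $t|U'||\sin\vartheta|\le|\xi|$. Hence \eqref{f:angle} yields $\min_{|\nu|=1}\Tr(A(\nu)\nabla^2v)\le C|\nabla v|$ in the viscosity sense. By the strong maximum principle and Hopf's lemma, either $v\equiv0$ or $v\ge c(1-r)$, and the latter contradicts the minimality of $t$. Thus $\bar u=U_0$ and $\Lambda'=\Lambda$, and the assertions follow.

(ii) Translate so that $u_j(0)=1$. Then $\bar u(0)=1$, and $\bar u$ is a bounded distributional subsolution of $\Delta\bar u+\Lambda\bar u=0$, not a.e.\ zero. By \eqref{f:fill}, $|\{\bar u>0\}|\le|B|$. Caccioppoli's inequality gives $\bar u\in H^1(\R^n)$ and $\int|\nabla\bar u|^2\le\Lambda\int\bar u^2$. By the equality case of the classical Faber--Krahn inequality \cite{BZ}, $\{\bar u>0\}$ is a unit ball up to a null set. We conclude by \eqref{f:fill}.
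\end{proof}

Both theorems rest on the next statement.

\begin{proposition}\label{p:key}
Let $p_j<2$ and $p_j\to p_*\in(\frac{2n}{n+1},2]$. Let $\Omega_j$ be smooth domains with $\lam_{p_j}(\Omega_j)=\lam_{p_j}(B)$ and $|\Omega_j\setminus B|\to0$. Then there are $c>0$ and unit balls $B^j$ such that, along a subsequence,
\[
|\Omega_j|-|B|\ge c\,|\Omega_j\triangle B^j|^2.
\]
\end{proposition}

\medskip
{\bf Proof of Theorem \ref{t:local}}.
(i) If the statement is false, there are $p_j\in[p_0,2)$ and sets $\Omega_j$ with $|\Omega_j|=|B|$, $a_j:=\A(\Omega_j)\to0$ and
\begin{equation}\label{f:contra}
\lam_{p_j}(\Omega_j)<\lam_{p_j}(B)\,(1+a_j^2/j).
\end{equation}
We may assume that $p_j$ converges and that $|\Omega_j\triangle B|\to0$. By Lemma \ref{l:inner}, the bound \eqref{f:contra} also holds for some smooth domain $\Omega_j'\Subset\Omega_j$. Let $t_j^2:=\lam_{p_j}(\Omega_j')/\lam_{p_j}(B)$. Then $t_j^2<1+a_j^2/j$, and $t_j\to1$ by Lemma \ref{l:compact}. Proposition \ref{p:key}, applied to $t_j\Omega_j'$, gives
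\[
c\,|t_j\Omega_j'\triangle B^j|^2+t_j^n|\Omega_j\setminus\Omega_j'|\le(t_j^n-1)|B|.
\]
Therefore $t_j>1$, $a_j>0$, and the right hand side is $o(a_j^2)$. It follows that $|t_j\Omega_j\triangle B^j|=o(a_j)$, so $a_j=o(a_j)$, which is absurd.

(ii) Let $\kappa_\e$ be the first Dirichlet eigenvalue of $-r^{1-N}(r^{N-1}f')'$ in $(\e,1)$. Its eigenfunction gives a positive viscosity solution of $Lv+(p-1)\kappa_\e v=0$ in $\Omega_\e:=B\setminus\overline B_\e$; at critical points one takes $\nu=\pm\omega$. So $\lam_p(\Omega_\e)/\lam_p(B)\le\kappa_\e/\kappa$ by Remark \ref{r:tools} (ii). The test function $U\min\{1,(r-\e)/\e\}$ shows that $\kappa_\e\le\kappa+O(\e^{N-2})$. Since $N-2>n$ and $|\Omega_\e|=(1-\e^n)|B|$, the claim follows for small $\e$.
\qed

\medskip
{\bf Proof of Theorem \ref{t:global}}.
Otherwise \eqref{f:contra} holds for some $p_j\uparrow2$ and some sets with $|\Omega_j|=|B|$ and $a_j=\A(\Omega_j)$. Choose $\Omega_j'$ as above. By Lemma \ref{l:compact} (ii) and (i), after translations $|B\setminus\Omega_j'|\to0$ along a subsequence. Hence $a_j\to0$, and \eqref{f:contra} contradicts Theorem \ref{t:local} (i).
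\qed

\bigskip
The proof of Proposition \ref{p:key} requires four more lemmas. We first introduce a Lagrangian for which $U$ is critical. For a weight $M$, let
\[
\LL_M(x,t,\xi):=M|\xi|^p+t|\xi|^{p-2}\xi\cdot\nabla M-\Lambda Mt^2|\xi|^{p-2}.
\]
For smooth $v$ with $\nabla v\ne0$,
\begin{equation}\label{f:lag}
\LL_M(x,v,\nabla v)=\dive\big(Mv|\nabla v|^{p-2}\nabla v\big)-Mv|\nabla v|^{p-2}(Lv+\Lambda v).
\end{equation}
We choose $m:=r^\beta|U'|^{2-p}$ for $0<r\le r_1$, with $r_1>1$ close to $1$, and extend $m$ to a smooth positive radial function which is constant for $r\ge2$. The equation for $U$ gives $m'=(2-p)\kappa\,mU/|U'|$ for $r\le r_1$. Consequently, at $(x,U,\nabla U)$,
\begin{equation}\label{f:first}
\LL_m=r^\beta(U'^2-\kappa U^2),\qquad\partial_t\LL_m=-p\kappa r^\beta U,\qquad\partial_\xi\LL_m=p\,r^\beta\nabla U.
\end{equation}
Let $\mathcal P(\phi)$ be the coefficient of $\e^2$ in $\LL_m(x,U+\e\phi,\nabla U+\e\nabla\phi)$. It satisfies
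\begin{equation}\label{f:Pbound}
|\mathcal P(\phi)|\le Cr^{\beta-2}(\phi^2+|\nabla\phi|^2)\qquad\text{in }B.
\end{equation}
The linearization of $L$ at $U$ is $L_0:=(p-1)\partial_r^2+\frac{n-1}r\partial_r+r^{-2}\Delta_S$.

\begin{lemma}[Second variation]\label{l:second}
Let $0\le\beta\le2$. Let $\phi$ solve $L_0\phi+\Lambda\phi=0$ in $B\setminus\{0\}$, with $\phi\in H^1(B\setminus\overline B_{1/2})$ and
\begin{equation}\label{f:growth}
\int_S|\nabla(\phi/U)|^2(r\omega)\,d\omega=O\big(r^{2-N}|\log r|\big)\qquad\text{as }r\to0.
\end{equation}
Assume that $\phi$ is orthogonal to $U,\partial_1U,\dots,\partial_nU$ in $L^2(B_{1/2}\setminus B_{1/4})$. Then $|\phi|+r|\nabla\phi|=O(r^2)$ as $r\to0$ and, unless $\phi\equiv0$,
\[
Q(\phi):=\int_B\mathcal P(\phi)\,dx+(p-1)\frac{N+n-2}2\int_S\phi^2>0.
\]
\end{lemma}

\begin{proof}
Expand $\phi$ in orthonormal spherical harmonics. The coefficient $f$ of a harmonic $Y$ of degree $k$ solves
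\[
f''+\frac{N-1}rf'-\frac\mu{(p-1)r^2}f+\kappa f=0,\qquad\mu=k(k+n-2).
\]
Solutions which are unbounded at $0$ have $|(f/U)'|\ge cr^{1-N}$, and are excluded by \eqref{f:growth}. So $f$ is a multiple of the bounded solution $f_k$. Since $f_0=U$ and $f_1=|U'|$, only degrees $k\ge2$ occur. By Sturm comparison, $f_k>0$ and $f_k/f_2$ is nondecreasing in $(0,1]$ for $k\geq 2$. Moreover $f_2\sim r^\alpha$, where $(p-1)\alpha(\alpha-1)+(n-1)\alpha=2n$, so that $\alpha\ge2$. Hence $\|\phi(r\,\cdot)\|_{L^2(S)}=O(r^2)$, and interior estimates give the first assertion. By \eqref{f:Pbound} and rotation invariance, it remains to consider $\phi=fY$ with $\mu\ge2n$.

With $\nabla_T$ the tangential gradient, a direct expansion gives
\[
L(U+\e\phi)=LU+\e L_0\phi-\e^2\,\frac{2-p}r\,\partial_r\Big(\frac{r|\nabla_T\phi|^2}{U'}\Big)+O(\e^3).
\]
We insert this in \eqref{f:lag} and integrate by parts, using $U(1)=0$. The result is
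\[
\frac{Q(\phi)}{p-1}=ff'(1)+\frac{N+n-2}2f(1)^2+\frac{\beta\mu}{n-1}\int_0^1r^{N-3}f^2\Big(\frac{N-2}{r\Xi}-1\Big)dr.
\]
Put $H:=f/|U'|$ and $\Theta:=\kappa r/\Xi$. As $U''(1)=(N-1)\gamma$, the two boundary terms add up to $\gamma^2HH'(1)-\frac\beta2\gamma^2H(1)^2$. The equations for $f$ and $U'$ give
\[
\gamma^2HH'(1)=\int_0^1r^{N-1}U'^2H'^2+\frac{\mu-n+1}{p-1}\int_0^1r^{N-3}f^2.
\]
On the other hand,
\[
\frac\beta2\gamma^2H(1)^2=\frac\beta2\int_0^1\big(r^{N-2}U'^2H^2\big)'\le\int_0^1r^{N-1}U'^2H'^2+\int_0^1r^{N-3}f^2\Big(\beta\Theta-\frac{\beta N}2+\frac{\beta^2}4\Big).
\]
Since $\frac{\mu-n+1}{p-1}-\frac{\beta\mu}{n-1}=\mu-n+1-\beta$ and $\mu\ge2n$, we obtain
\[
\frac{Q(\phi)}{p-1}\ge\int_0^1r^{N-3}f^2\Big[b-\beta\Theta\Big(1-\frac a{\kappa r^2}\Big)\Big]dr,
\]
where $a:=\frac{2n(N-2)}{n-1}$ and $b:=n+1-\beta+\frac{\beta n}2+\frac{\beta^2}4$.

We check that the bracket is positive. With $t=\sqrt\kappa\,r$ we have $\Theta=tJ_{N/2-1}(t)/J_{N/2}(t)$, and the Bessel recurrence gives $0\le\Theta\le N-y$, where $y:=t^2/(N+2)$. If $\beta\le1$, it suffices to note that $b-\beta N\ge\frac n2-\frac34>0$. If $1\le\beta\le2$, then $N\ge3$ and $a\ge2n\ge\frac23(N+2)$. Hence $\Theta(1-a/t^2)$ is either nonpositive or at most
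\[
(N-y)\Big(1-\frac2{3y}\Big)\le N+\frac23-2\sqrt{\frac{2N}3}<N-2.
\]
Finally, $b-\beta(N-2)=n(1-\frac\beta2)+1+\beta-\frac34\beta^2\ge0$.
\end{proof}

From now on we work under the assumptions of Proposition \ref{p:key} and drop the index $j$. Thus $L,U,N,\dots$ refer to $p=p_j$, and $u$ is the eigenfunction of $\Omega=\Omega_j$. All statements are for $j$ large, $o(1)$ refers to $j\to\infty$ with the other parameters fixed, and constants do not depend on $j$. Two small parameters $\rho<\frac1{16}$ and $\sigma$ will be fixed in Lemma \ref{l:centre}, and a large parameter $K$ in the proof of the proposition. The number $\tau\in(0,\frac18)$ is arbitrary for the moment.

Given a function $W\ge u$, we write
\[
D:=\{W>0\},\quad G:=\{W>u\},\quad w:=W-U,\quad q:=|\nabla W|,\quad g:=LW+\Lambda W.
\]
Note that $\Omega\subset D$ and $D\setminus\Omega\subset G$.

\begin{lemma}[An envelope of the eigenfunction]\label{l:envelope}
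After translating $\Omega$ by $o(1)$ and multiplying $u$ by $1+o(1)$, there is a compactly supported function $W\ge u$ with the following properties.
\begin{itemize}
\item[(i)] $|L(W^2)|\le3K$ in $\R^n$, and $q\le C_1\sqrt K$ with $C_1$ independent of $K$.
\item[(ii)] $W-U_0\to0$ uniformly in $\R^n$ and in $C^1_{loc}(B)$. Moreover, $w$ is orthogonal to $U,\partial_1U,\dots,\partial_nU$ in $L^2(B_{1/2}\setminus B_{1/4})$.
\item[(iii)] $LW\ge-\Lambda W$ at the points of $D\setminus G$, and $g=0$ a.e.\ in $\{q>0\}\setminus G$.
\item[(iv)] $L(W^2)\ge K/2$ in $G\setminus B_{7/8}$. Where $q>0$, we have $\sigma/4\le g\le CK/\tau$ in $G\cap B_{1-\tau}$, and $g\le\sigma$ in $G\cap B_{4\rho}$.
\item[(v)] $|G\cap B_{1-\tau}|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k_0:=L(U^2)-U^2$. For $K$ large, choose a smooth function $k$ with $|k|\le K$ such that $k=k_0+\sigma$ in $B_{1/2}$, $k\ge k_0+\sigma$ in $B$, and $k=K$ outside $B_{3/4}$. In a ball containing the $2$-neighbourhood of $\Omega\cup B$, we solve
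\[
\min\{-LV+V+k,\ V-u^2\}=0
\]
with zero boundary values. The function $u^2$ is a subsolution. By Lemma \ref{l:compact}, $U_0^2+\delta_j$ is a supersolution for suitable $\delta_j\to0$. If $\dist(y,\Omega\cup B)>1$, it remains a supersolution when we replace it by $\min\{\delta_j,|x-y|^2\}$ in $B_1(y)$. Hence $V$ exists, it vanishes near the boundary, and $u^2\le V\le U_0^2+\delta_j$. We extend $V$ by zero and set $W:=\sqrt V$.

We have $LV\le V+k$, with equality in $G$. Outside $G$, a test function touching $V$ from above also touches $u^2$, and $L(u^2)\ge-2\Lambda u^2$. So $|LV|\le2K$, and the first part of (iii) holds. The second part follows because the first two derivatives of $W$ and $u$ agree a.e.\ in $D\setminus G$.

On a ball of radius $\sqrt{V(x)/K}$ around $x$, the Harnack inequality gives $V\le CV(x)$. Remark \ref{r:tools} (iii) then gives $|\nabla V(x)|\le C\sqrt{KV(x)}$, which proves (i). The convergence in (ii) follows from $u\le W\le(U_0^2+\delta_j)^{1/2}$, Lemma \ref{l:compact} (i), equicontinuity, and Remark \ref{r:tools} (iii).

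Since $LV=2WLW+2(p-1)q^2$, we have $2Wg=k-k_0+o(1)$ in $G\cap B_{1-\tau}$. This gives (iv) if $\rho$ is so small that $U\ge\frac34$ in $B_{4\rho}$. Next, $q^{p-2}g=\Delta_pW+\Lambda q^{p-2}W$ tends to $0$ in the sense of distributions in $B\setminus\{0\}$, and (v) follows from (iii) and (iv).

Finally, by the inverse function theorem there are $t\to1$ and $y\to0$ such that $tW(\cdot+y)$ satisfies the orthogonality conditions. The other properties, as stated, are preserved by this change.
\end{proof}

The map $x\mapsto-\nabla\log U(x)=\Xi(r)\omega$ is a smooth diffeomorphism near $0$. Let $\Phi$ be its inverse, and define in $B_{4\rho}$
\[
z:=\Phi(-\nabla\log W),\qquad T:=\nabla z-I.
\]
Then $z$ is continuous and in $W^{1,2}$, $z-x\to0$ uniformly, and $|z|$ is comparable to $q$. For $0<s\le2\rho$, let $\zeta=\zeta(r)$ be a cutoff function equal to $1$ in $B_s$, supported in $B_{2s}$, with $|\zeta'|\le2/s$. Set
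\[
\mathcal J:=-\int\zeta'\,r^\beta U^2\,\partial_r(w/U)\,dx.
\]

\begin{lemma}[An inequality at the centre]\label{l:centre}
If $\rho$ and $\sigma$ are small enough, depending only on $n$, then
\[
c\int\zeta\,|z|^\beta\big(\chi_G+|T|^2\big)\,dx\le(n-1)\mathcal J+\mathcal E,
\]
where $c$ and $C$ do not depend on $s$ and
\[
\mathcal E:=Cs^{\beta-1}\int_{B_{2s}\setminus B_s}\big(|T|+|w|+|\nabla w|\big)\big(|w|+|\nabla w|\big)\,dx.
\]
\end{lemma}

\begin{proof}
Let $\psi(t):=t^\beta U(t)^2\,\Xi'(t)$ and
\[
Z:=\psi(|z|)\,\big((\Tr T)I-T\big)z.
\]
The matrix $(\Tr T)I-T$ is in $L^2$ and has divergence-free columns, and $z\mapsto\psi(|z|)z$ is $C^1$. So $\dive Z$ is an integrable function, which we may compute pointwise. It vanishes a.e.\ in $\{z=0\}$, and so does $|z|^\beta$, since $\beta>0$.

Where $z\ne0$, put $t=|z|$, $\vartheta=t\Xi'(t)/\Xi(t)$ and $\varkappa=(N-1)/\vartheta$. Differentiating the Riccati equation
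\[
\Xi'+\frac{N-1}t\,\Xi=\kappa+\Xi^2,
\]
we find $t\psi'/\psi=\varkappa-n+1$. Take an orthonormal frame with $e_n=z/t$. In this frame
\[
-\nabla^2\log W=\operatorname{diag}(\Xi/t,\dots,\Xi/t,\Xi')\,(I+T),
\]
and this matrix is symmetric. Hence $T_{in}=\vartheta T_{ni}$ for $i<n$, and the upper left block of $T$ is $bI+T^\circ$, with $T^\circ$ symmetric and traceless. Write $a=T_{nn}$. The equation $-L\log W=\Lambda+(p-1)\Xi^2-g/W$ and the Riccati equation give
\[
a+\varkappa b=-\tilde g,\qquad\tilde g:=\frac g{(p-1)\,\Xi'\,W}.
\]
We now compute
\begin{align*}
\frac{\dive Z}{\psi}&=(n-1)\Tr T+(\Tr T)^2-\Tr(T^2)+(\varkappa-n+1)\big(\Tr T-a+a\Tr T-(T^2)_{nn}\big)\\
&=(n-1)\big[a+\varkappa b+(\varkappa-n+3)ab+(n-2)b^2\big]-|T^\circ|^2-(\varkappa-n+3)\,\vartheta\sum_{i<n}T_{ni}^2.
\end{align*}
The square bracket equals
\[
-\tilde g-(\varkappa-n+3)\,\tilde g\,b-\big((\varkappa-n+3)\varkappa-n+2\big)b^2.
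\]
At $t=0$ we have $\vartheta=1$ and $\varkappa=N-1\ge n-1$, so the last coefficient is at least $n$. Recall that $0\le g\le\sigma$. For $\rho$ and $\sigma$ small we conclude that $-\dive Z\ge c|z|^\beta(g+|T|^2)$.

It remains to estimate $-\int\zeta\dive Z=\int\nabla\zeta\cdot Z$. Replacing $\psi(|z|)z$ by $\psi(r)x$ produces an error bounded by $\mathcal E$, and leaves $\int\zeta'\psi\,r\,(\Tr T-\langle T\omega,\omega\rangle)\,dx$. The last factor is the tangential divergence of $z-x$ on spheres, so this integral equals $(n-1)\int\zeta'\psi\,(z-x)\cdot\omega\,dx$. The lemma follows since
\[
(z-x)\cdot\omega=-\partial_r(w/U)/\Xi'+O(w^2+|\nabla w|^2).\qedhere
\]
\end{proof}

We next single out a star-shaped part of $D$. Let $\delta:=\|W-U_0\|_\infty^{1/3}$. Let $R(\omega)=1+h(\omega)$ be the minimum between $1+\delta$ and the first zero of $r\mapsto W(r\omega)$, and let $D_0:=\{r<R(\omega)\}$. Then $h\to0$ uniformly, and
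\begin{equation}\label{f:h}
0\le W(R\omega)\le|h|^3,\qquad w(R\omega)=(\gamma+o(1))\,h.
\end{equation}
We measure the distance from the ball by
\[
\eta^2:=\int_{B_{2\rho}}|z|^\beta\big(\chi_G+|T|^2\big)+\int_{D_0\setminus B_\rho}\big(w^2+|\nabla w|^2\big)+|G\setminus B_{2\rho}|+|D\setminus D_0|.
\]
This quantity does not depend on $s$ or $\tau$. The one-dimensional Sobolev inequality along rays and \eqref{f:h} give
\begin{equation}\label{f:trace}
\int_Sh^2\le C\eta^2,\qquad\int_{D_0\setminus B_{1-\tau}}w^2\le C\tau\eta^2.
\end{equation}

Fix $q_0>0$ such that $|U'|\ge4q_0$ on $[\frac12,1]$ and $2pq_0\le(p-1)\gamma$. Set
\[
G_\tau:=G\setminus B_{1-\tau},\qquad\ell(x):=\frac{W(x)}{40nC_1\sqrt K}.
\]
In $B_{20n\ell(x)}(x)$ we have $\frac12W(x)\le W\le\frac32W(x)$.

\begin{lemma}[The added volume]\label{l:holes}
Let $\e\in(0,1)$, and let $K$ be large depending on $\e$. Then
\begin{equation}\label{f:holes}
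|D\setminus\Omega|\le C\e|G_\tau|+C_\e|G_\tau\cap\{q\ge q_0\}|+o(\eta^2),
\end{equation}
where $C$ is independent of $\e,K,\tau$, and $C_\e$ is independent of $K,\tau$. Moreover, there are $r_*=o(1)$ and $C'$ such that
\begin{equation}\label{f:ray}
\int_S|z(r\omega)-r\omega|^2\,d\omega\le C'\eta^2r^{2-N}|\log r|\qquad\text{for }r_*\le r\le\rho,\ r>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\overline B_d(x)$ meets $D\setminus G$ and that $W\le2W(x)$ in $B_{20nd}(x)$. We apply Lemma \ref{l:harnack} to $v:=\sup_{B_{20nd}(x)}W-u$, which is at least $W(x)$ outside $\Omega$. This gives
\begin{equation}\label{f:hole}
|B_{5d}(x)\setminus\Omega|\le Cd^n\Big(\frac1{W(x)}\osc_{B_{20nd}(x)}W+d^2\Big).
\end{equation}
We use \eqref{f:hole} in three regions.

\smallskip
{\it Near the boundary.} For $x\in D\setminus\Omega$ with $|x|\ge1-\tau/2$, let $d:=\min\{\dist(x,\partial G),\e\ell(x)\}$. Since $W(x)\le C\tau$ and $K$ is large, $B_d(x)\subset G_\tau$. If $d<\e\ell(x)$, then \eqref{f:hole} gives $|B_{5d}(x)\setminus\Omega|\le C\e|B_d(x)|$.

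If $d=\e\ell(x)$, consider $\widetilde V(y):=W^2(x+\ell y)/(K\ell^2)$, with $\ell=\ell(x)$. It is bounded in $C^{1,\alpha}(B_1)$ independently of $K$, and $L\widetilde V\ge\frac12$ in $B_\e$. So $|\nabla\widetilde V|\ge c\e$ at a point of $\overline B_{\e/2}$. Therefore $q\ge c\e\sqrt K\ge q_0$ on a subset of $B_d(x)$ of relative measure $c_\e>0$. Vitali's covering lemma now gives the first two terms in \eqref{f:holes}. It remains to prove \eqref{f:ray} and $|B_{1-\tau/2}\setminus\Omega|=o(\eta^2)$. In the rest of the proof constants may depend on $K$ and, after \eqref{f:ray} is established, on $\tau$.

\smallskip
{\it Near the centre.} Let $r_*:=\max\{|x|\le2\rho:\ |z(x)-x|\ge|x|/2\}$. Then $r_*=o(1)$, and $|z|$ is comparable to $r$ for $r_*\le r\le2\rho$. We integrate $\partial_r(z-x)=T\omega$ along rays, starting from a suitable radius in $(\rho,2\rho)$. By the Cauchy--Schwarz inequality and $\int_r^{2\rho}t^{1-N}dt\le r^{2-N}|\log r|$, we obtain \eqref{f:ray}.

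For $r_*\le r\le\rho$, the oscillation of $W$ on $\partial B_r$ is at most $Cr^2$. Since $|LW|\le C$ there, the same bound holds in $B_r$. By Remark \ref{r:tools} (iii),
\begin{equation}\label{f:q}
q\le C\max\{r,r_*\}\ \text{ in }B_{1-\tau/4},\qquad q\ge cr\ \text{ in }B_{1-\tau/4}\setminus B_{r_*},
\end{equation}
and $[z]_{C^\alpha(B_{2r_*})}\le Cr_*^{1-\alpha}$. If $r_*>0$, it follows that $|z-x|\ge r_*/4$ on a fixed proportion of $\partial B_{r_*}$. Then \eqref{f:ray} yields $r_*^N\le C\eta^2|\log r_*|$. As $\beta$ stays away from $2$, we get
\[
r_*^{n+2}=o(\eta^2).
\]
For $x\in B_{1-\tau/2}\setminus\Omega$, let $d(x):=\dist(x,\partial G)$, which is uniformly $o(1)$ by Lemma \ref{l:envelope} (v). If there are such points with $|x|+d(x)<4r_*$, then $B_{4r_*}$ contains all of them and meets $D\setminus G$. By \eqref{f:hole} and \eqref{f:q}, their measure is at most $Cr_*^{n+2}=o(\eta^2)$.

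\smallskip
{\it In between.} For the remaining points $x$, put $d=d(x)$ and $l:=|x|+d\ge4r_*$. By \eqref{f:hole} and \eqref{f:q},
\[
|B_{5d}(x)\setminus\Omega|\le Cd^{n+1}l,\qquad\int_{B_d(x)}q^\beta\ge cd^nl^\beta.
\]
The ratio is at most $Cdl^{1-\beta}\le C\max\{d,d^{2-\beta}\}=o(1)$. Since $\int_{G\cap B_{1-\tau/4}}q^\beta\le C\eta^2$, Vitali's lemma completes the proof.
\end{proof}

\medskip
{\bf Proof of Proposition \ref{p:key}}.
By \eqref{f:trace} and \eqref{f:holes}, $|\Omega\triangle B|\le C(\eta+\eta^2)$. As the left hand side is bounded, $|\Omega\triangle B|\le C\eta$. So we may assume $\eta>0$, and it suffices to show that
\begin{equation}\label{f:absurd}
|\Omega|-|B|\le o(\eta^2)
\end{equation}
leads to a contradiction.

\smallskip
{\it Step 1: an integral inequality.} Let $\theta:[0,\infty)\to[0,1]$ be smooth, with $\theta=0$ on $[0,q_0/2]$ and $\theta=1$ on $[q_0,\infty)$. By convention, $\theta$ stands for $\theta(q)$ outside $B_{1/2}$ and for $1$ in $B_{1/2}$. Let $M:=(1-\zeta)m$. Let $\LL$ be $\LL_M(x,W,\nabla W)$ with its last term multiplied by $\theta$, and let $\Gamma:=M\theta q^{p-2}Wg$. We claim that
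\begin{equation}\label{f:integral}
\int_D(\LL+\Gamma)\,dx\le o(\eta^2).
\end{equation}

Take a partition of unity $\{\varphi_i\}$ in $D$ subordinate to balls $B_{\ell_i}(x_i)$, $\ell_i=\ell(x_i)$, such that $|\nabla\varphi_i|\le C/\ell_i$ and the doubled balls have bounded overlap. Set
\[
e_i:=-\int q^{p-2}\nabla W\cdot\nabla(\varphi_iMW)-\int\theta q^{p-2}LW\,\varphi_iMW.
\]
Since $W|\nabla\varphi_i|\le C_K$, we may sum over $i$, and we get $\sum e_i=-\int_D(\LL+\Gamma)$. We have $\Delta_pW=q^{p-2}LW$ in $\{q>0\}$. Hence $e_i=0$ unless $B_{\ell_i}(x_i)$ meets $\{q\le q_0\}\setminus B_{1/2}$. Call such a ball bad.

By Lemma \ref{l:envelope} (ii), bad balls have $|x_i|\ge1-o(1)$ and $\ell_i=o(1)$. By Remark \ref{r:tools} (iii), $q<2q_0$ on a proportion $c_K$ of each doubled bad ball. At such points either $x\notin D_0$ or $|\nabla w|\ge q_0$. Therefore $\sum_{\rm bad}\ell_i^n\le C_K\eta^2$, and it is enough to show that $e_i\ge-o(1)\ell_i^n$ uniformly over bad balls.

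Choose one bad ball for each $j$, and let $W_j(y):=W(x_i+\ell_iy)/\ell_i$. These functions are bounded, and $|LW_j|\le C_K$ in $B_4$. So a subsequence converges in $C^1(B_2)$ to some $W_\infty$. By Lemma \ref{l:envelope} (iii) and (iv), $LW_j\ge-o(1)$ where $|\nabla W_j|<2q_0$, provided $K$ is large. By Remark \ref{r:tools} (iv), $\Delta_{p_*}W_\infty$ is then a nonnegative measure in $\{|\nabla W_\infty|<2q_0\}$.

The distributions $\Delta_{p_j}W_j$ converge to $\Delta_{p_*}W_\infty$, and they are locally bounded in $L^\infty$ in $\{\nabla W_\infty\ne0\}$. The rescaled test functions $\varphi_iMW/\ell_i$ are nonnegative and uniformly Lipschitz. Thus, along a subsequence, $e_i/\ell_i^n$ converges to the integral of a nonnegative function against the nonnegative measure $(1-\theta(|\nabla W_\infty|))\Delta_{p_*}W_\infty$. This proves \eqref{f:integral}.

\smallskip
{\it Step 2: expansion at $U$.} In $D_0$, write $\LL=\mathcal T+\mathcal R$, where $\mathcal T$ is the first order Taylor polynomial of $\LL_M$ at $(U,\nabla U)$. We have $\LL_M=(1-\zeta)\LL_m-\zeta'mt|\xi|^{p-2}\xi\cdot\omega$ and $\dive(r^\beta\nabla U)=-\kappa r^\beta U$. So \eqref{f:first} gives
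\[
\mathcal T=\dive\big((1-\zeta)r^\beta(U+pw)\nabla U\big)-(p-1)\zeta'r^\beta U^2\,\partial_r(w/U).
\]
The vector field is radial. Integrating along rays, we find
\[
\int_{D_0}\mathcal T=(p-1)\mathcal J+\int_SR^{N-1}\big(pW-(p-1)U\big)U'\big|_{r=R}\,d\omega.
\]
Let $c_0:=(p-1)\gamma^2$. We have $R^{N-1}UU'(R)=\gamma^2(h-\frac{N-1}2h^2)+O(|h|^3)$. By \eqref{f:h} and \eqref{f:trace},
\[
\int_{D_0}\mathcal T+c_0(|D_0|-|B|)=(p-1)\mathcal J+c_0\frac{N+n-2}2\int_Sh^2+o(\eta^2).
\]
Put $F:=\mathcal R+\Gamma$ in $D_0$, and $F:=\LL+\Gamma+c_0$ in $D\setminus D_0$. Then \eqref{f:integral} becomes
\begin{equation}\label{f:expanded}
c_0(|D|-|B|)\ge(p-1)\mathcal J+\int_DF+c_0\frac{N+n-2}2\int_Sh^2-o(\eta^2).
\end{equation}

\smallskip
{\it Step 3: the boundary layer.} In $D\setminus B_{1-\tau}$ we have $W\le C\tau$ and $q\le C_1\sqrt K$. Hence $\LL=mq^p+O_K(\tau)$, with $m\ge c$. In $D_0\setminus B_{1-\tau}$, \eqref{f:first} also gives $\mathcal T\le p\gamma q-c_0+O_K(\tau)$. In $G_\tau$, Lemma \ref{l:envelope} (iv) gives $Wg\ge K/4-(p-1)q^2$.

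Take $K$ large, and $\tau$ small depending on $K$. Where $q<q_0$ in $G_\tau$, we have $\Gamma\ge0$, and so $F\ge c$ by the choice of $q_0$. Where $q\ge q_0$ in $G_\tau$,
\[
F\ge\tfrac K4\,mq^{p-2}-p\gamma q-1\ge cK^{p/2}-C\sqrt K\ge cK^{2/3},
\]
since $p>4/3$. Here $c$ does not depend on $K$. We now fix $\e$ small, and then $K$ large, so that \eqref{f:holes} gives
\[
c_0|D\setminus\Omega|\le\frac12\int_{G_\tau}F+o(\eta^2).
\]

From here on constants may depend on $K$, but not on $\tau$ or $s$. Outside $G$ we have $\Gamma=0$. Thus $F\ge c$ in $D\setminus(D_0\cup G)$. In $D_0\setminus(B_{1-\tau}\cup G)$, the term $m|\xi|^p$ contributes at least $c|\nabla w|^2$ to $\mathcal R$, by strict convexity. The other two terms contribute $O(\tau|\nabla w|^2+|w||\nabla w|+w^2)$. So $F\ge c|\nabla w|^2-Cw^2$ there. Let
\[
E_\tau:=\int_{D_0\setminus B_{1-\tau}}|\nabla w|^2+|G_\tau|+|D\setminus D_0|.
\]
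We combine these bounds with \eqref{f:trace}, \eqref{f:absurd}, \eqref{f:expanded} and Lemma \ref{l:centre}, recalling that $|\Omega|=|D|-|D\setminus\Omega|$. The linear term $\mathcal J$ is eliminated, and we arrive at
\begin{equation}\label{f:main}
\begin{split}
\int_{B_{1-\tau}}\mathcal R+c_0\frac{N+n-2}2\int_Sh^2+\int_{B_{1-\tau}}\Gamma&+c\int\zeta|z|^\beta\big(\chi_G+|T|^2\big)+cE_\tau\\
&\le\mathcal E+C\tau\eta^2+o(\eta^2).
\end{split}
\end{equation}
All terms on the left except the first are nonnegative.

\smallskip
{\it Step 4: the limit of $w/\eta$.} By the definition of $\eta$ and by \eqref{f:ray}, $w/\eta$ is bounded in $H^1_{loc}(B\setminus\{0\})$. On compact subsets of $B\setminus\{0\}$, \eqref{f:angle} gives
\[
\Tr\big(A(\nu)\nabla^2w\big)+\Lambda w=g+O(|\nabla w|^2),\qquad\nu=\nabla W/q,
\]
and $\nu\to-\omega$ uniformly. By Lemma \ref{l:envelope} (iii)--(v), on such sets $\|g\|_{L^2}=O(\eta)$ and $\|g\|_{L^1}=o(\eta)$. By \cite[Theorem 9.11]{GT}, $w/\eta$ is bounded in $H^2_{loc}(B\setminus\{0\})$. So a subsequence converges strongly in $H^1_{loc}(B\setminus\{0\})$ to a solution $\phi$ of $L_0\phi+\Lambda\phi=0$, with $p=p_*$.

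By Fatou's lemma, $\phi\in H^1(B\setminus\overline B_{1/2})$. The bound \eqref{f:ray} gives \eqref{f:growth}, and the orthogonality conditions pass to the limit. Thus Lemma \ref{l:second} applies to $\phi$.

We divide \eqref{f:main} by $\eta^2$ and let $j\to\infty$. The first term converges to $\int_{B_{1-\tau}}\mathcal P_s(\phi)$, where $\mathcal P_s$ is the quadratic form associated with $\LL_M$. This form equals $\mathcal P$ outside $B_{2s}$, and satisfies \eqref{f:Pbound} uniformly in $s$. For the second term, note that $\|w(R\,\cdot)-w((1-\tau)\,\cdot)\|_{L^2(S)}\le C\sqrt\tau\,\eta$. So \eqref{f:h} gives
\[
\liminf\ \frac{\gamma^2}{\eta^2}\int_Sh^2\ge\int_S\phi^2-C\sqrt\tau.
\]
Finally, $\|T\|_{L^2(B_{2s}\setminus B_s)}\le Cs^{-\beta/2}\eta$. This follows from the definition of $\eta$ if $s\le\rho$, and from the $H^2$ bound if $\rho<s\le2\rho$. Hence, with $n_s:=\|\phi\|_{H^1(B_{2s}\setminus B_s)}$,
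\begin{equation}\label{f:E}
\limsup\ \mathcal E/\eta^2\le C\big(s^{\beta/2-1}n_s+s^{\beta-1}n_s^2\big).
\end{equation}
By Lemma \ref{l:second}, $n_s=O(s^{1+n/2})$, so the right hand side vanishes as $s\to0$. Letting $s\to0$ and then $\tau\to0$, we obtain $Q(\phi)\le0$. Therefore $\phi\equiv0$.

\smallskip
{\it Step 5: conclusion.} Take $s=2\rho$ in \eqref{f:main}. Since $\phi\equiv0$, the three quantities
\[
\mathcal E,\qquad\int_{B_{1-\tau}}\mathcal R,\qquad\int_{B_{1-\tau}\setminus B_\rho}\big(w^2+|\nabla w|^2\big)
\]
are $o(\eta^2)$. In $B_{1-\tau}\setminus B_{2\rho}$ we have $\Gamma\ge c(1-\zeta)\chi_G$. Here $c$ is independent of $\tau$, because $2Wg=k-k_0+o(1)\ge\sigma/2$ in $G\cap B_{1-\tau}$. Thus the last three terms on the left of \eqref{f:main}, together with \eqref{f:trace}, control all the remaining parts of $\eta^2$. We are left with
\[
c\,\eta^2\le C\tau\eta^2+o(\eta^2),
\]
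where $c$ and $C$ do not depend on $\tau$. For $\tau$ small this is a contradiction.
\qed

\end{document}
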